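\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\z{\zeta}
\newcommand\eps{\varepsilon}
\newcommand\ZZ{\mathbb Z}
\newcommand\G{\mathbb G}
\newcommand\LL{\mathfrak L}
\newcommand\M{\mathcal M}
\newcommand\F{\mathcal F}
\newcommand\K{\mathcal K}
\newcommand\ti{\widetilde}
\newcommand\PP{\operatorname{Prob}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\const{\operatorname{const}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{An elementary construction of the $q$-zw-measures\\
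and of their correlation kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Gorin and Olshanski (J. Funct. Anal., 2016) quantized the spectral measures of
harmonic analysis on $U(\infty)$. They found the $q$-boundary of the extended
Gelfand--Tsetlin graph, built a four-parameter family of measures on it, and
showed that these measures are determinantal, with a kernel expressed through
${}_2\phi_1$.

We give short proofs of all three results. The boundary is obtained from two
inequalities for Vandermonde products, without Choquet theory or explicit
formulas for the iterated links. The measures and their kernel are obtained
from one first-order $q$-difference identity. It gives a formula for the
$N$-particle kernel in which one can simply put $N=\infty$. This formula also
removes a restriction on the parameters in the original theorem.
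\end{abstract}

\section{Introduction}

\subsection{Origin of the problem}

The generalized biregular representations of the infinite-dimensional unitary
group are decomposed by means of the zw-measures (Olshanski \cite{O03}). These
measures live on the boundary of the Gelfand--Tsetlin graph, and
Borodin--Olshanski \cite{BO} described them as determinantal point processes.

The graph has a $q$-deformation, whose boundary was found by Gorin \cite{G}.
To deform the measures as well, Gorin and Olshanski \cite{GO} enlarged the
graph, allowing particles on both halves of a two-sided $q$-lattice $\LL$.
Their main result says that certain $N$-particle ensembles on $\LL$ are the
projections of a single measure on the boundary of the enlarged graph, and that
this measure is determinantal with an explicit basic hypergeometric kernel. It
consists of three theorems, and the purpose of this note is to prove all three
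by simpler means.

\subsection{Main results}

We list the three theorems together with the earlier approaches to them.

\medskip

1. \textit{The $q$-boundary is the space of infinite bounded configurations on
$\LL$} (Theorem \ref{thm-boundary} below; \cite[Theorems 3.9--3.12]{GO}).
The proof in \cite{GO} estimates the conditional law of one particle given all
the others, by a case analysis and an induction, and then appeals to two general
theorems on boundaries. Olshanski \cite{O16} gave a second proof. It uses contour
integrals for the iterated links, a completion of the graph with multiple
particles at $0$, and the general theory again. He extended the result to two
Macdonald parameters in \cite{O21a}.

We keep the plan of \cite{GO}: stabilization, tightness, moments. The new point
is that the two estimates it requires can be read off the formula for the links.
For instance, a particle $x$ of $X$ is lost in one step with probability at
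most $V(X')/V(X)$, where $V$ is the Vandermonde product and $X'$ is $X$ with $x$
moved to $qx$. The Borel--Cantelli lemma then replaces the general theory.

\medskip

2. \textit{The $N$-particle $q$-zw-measures are coherent} (Theorem
\ref{thm-coherency}; \cite[Theorem 4.7]{GO}). In \cite{GO} this is derived from
the orthogonality and the backward shift relation of the pseudo big $q$-Jacobi
polynomials. A second proof, valid for Macdonald parameters, uses multivariate
big $q$-Jacobi polynomials and analytic continuation (Olshanski \cite{O21b}).
Our proof is a telescoping sum inside a determinant and uses no orthogonal
polynomials. It is a sum of Dixon--Anderson type; for continuous integrals of
this kind see Anderson \cite{A} and Neretin \cite{N}.

\medskip

3. \textit{The boundary $q$-zw-measures are determinantal, with a ${}_2\phi_1$
kernel} (Theorems \ref{thm-kernel} and \ref{thm-GO}; \cite[Theorem 5.2]{GO}).
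The proof in \cite{GO} takes the ${}_3\phi_2$ formula and the norms of the
polynomials from Koornwinder \cite{K14}, transforms the series, and finds the
asymptotics of the weight, the polynomials, their top coefficients and their
norms. We know of no other proof. We use instead the classical Rodrigues
method (see Koornwinder \cite{K94} for the big $q$-Jacobi case). All growing
factors then cancel identically, before any limit is taken. The argument also
covers the range $q^2\ga\de\le\al\be<q\ga\de$, as was anticipated in
\cite[Remark 5.3]{GO}.

\medskip

No result of \cite{GO} is used in the proofs. Besides textbook probability and
analysis, we need the finite $q$-binomial theorem and the determinantal
structure of orthogonal polynomial ensembles. Two classical $q$-series
identities enter at the very end, only to rewrite our kernel in the notation of
\cite{GO}.

\subsection{Organization of the paper}

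Section \ref{sect2} recalls the graph and its links. Sections \ref{sect3},
\ref{sect4} and \ref{sect5} treat items 1, 2 and 3, in this order.

\section{The extended Gelfand--Tsetlin graph and $q$-links}\label{sect2}

The material of this section comes from \cite[Section 2]{GO}; we include the
short proofs. Fix $q\in(0,1)$ and $\z_-<0<\z_+$. For $0\le n\le\infty$ we write
$(a)_n=\prod_{0\le i<n}(1-aq^i)$ and $(a,b,\dots)_n=(a)_n(b)_n\cdots$.

\subsection{The graph}

Let $\LL=\z_-q^{\ZZ}\sqcup\z_+q^{\ZZ}$. Subsets of $\LL$ are called
\textit{configurations}, and their elements are called \textit{particles}. The
$N$th level $\G_N$ of the graph consists of the configurations
$X=(x_1<\dots<x_N)$. We put
$$
|X|=\prod_i|x_i|,\qquad V(X)=\prod_{i<j}(x_j-x_i).
$$
For $a<b$ in $\LL\cup\{\pm\infty\}$ let
$$
I(a,b)=\{y\in\LL:\ \text{both $y$ and $qy$ lie in $[a,b]$}\}.
$$
For finite $a,b$ this is the part of $\LL$ in $(a,b]$, $[a,b)$ or $[a,b]$,
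according as $0<a$, $b<0$ or $a<0<b$. Two configurations $X\in\G_{N+1}$ and
$Y\in\G_N$ \textit{interlace}, written $Y\prec X$, if $y_i\in I(x_i,x_{i+1})$
for $i=1,\dots,N$. The same inequalities can be read as conditions on $X$:
\begin{equation}\label{dual}
x_i\in qI(y_{i-1},y_i),\quad i=1,\dots,N+1,
\qquad y_0:=-\infty,\quad y_{N+1}:=+\infty.
\end{equation}

We need two difference operators,
$$
Df(x)=\frac{f(x)-f(qx)}x,\qquad \nabla f(x)=\frac{f(x/q)-f(x)}x .
$$
The segments with endpoints $y,qy$, where $y\in I(a,b)$, tile
$[a,b]\setminus\{0\}$. The increment of $f$ along such a segment is
$|y|Df(y)=|qy|\nabla f(qy)$. Hence, if $f$ is smooth near $0$ and the sums
converge absolutely,
\begin{equation}\label{telescope}
\sum_{y\in I(a,b)}|y|\,Df(y)=\sum_{x\in qI(a,b)}|x|\,\nabla f(x)=f(b)-f(a),
\end{equation}
where $f(\pm\infty)$ is the limit along $\LL$.

\subsection{The $q$-links}

The \textit{$q$-link} from $\G_{N+1}$ to $\G_N$ is the matrix
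\begin{equation}\label{link}
\La^{N+1}_N(X,Y)=(q)_N\,|Y|\,\frac{V(Y)}{V(X)}\,\mathbf 1_{Y\prec X}.
\end{equation}
We set $\La^N_K=\La^N_{N-1}\cdots\La^{K+1}_K$. If $S_\nu$ is a Schur function,
$X\in\G_N$, and $\nu$ has at most $N$ parts, we put
$\ti S_\nu(X)=S_\nu(X)/S_\nu(1,q,\dots,q^{N-1})$.

\begin{proposition}\label{prop-moments}
The matrices $\La^N_K$ are stochastic. For every partition $\nu$ with at most
$K$ parts,
\begin{equation}\label{moments}
\sum_{Y\in\G_K}\La^N_K(X,Y)\,\ti S_\nu(Y)=\ti S_\nu(X),\qquad X\in\G_N.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat one step, from $X\in\G_{N+1}$ to $Y\in\G_N$. Put
$n_i=\nu_{N+1-i}+i$, so that $V(Y)S_\nu(Y)=\det[y_j^{n_i-1}]$. Summing each
column by \eqref{telescope}, we get
$$
\sum_{Y\prec X}|Y|\,V(Y)S_\nu(Y)
=\det\left[\frac{x_{j+1}^{n_i}-x_j^{n_i}}{1-q^{n_i}}\right]_{i,j=1}^N
=\frac{V(X)S_\nu(X)}{\prod_i(1-q^{n_i})}.
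$$
For the last equality, subtract adjacent columns in the determinant
$V(X)S_\nu(X)$, whose rows have exponents $0,n_1,\dots,n_N$. Thus
$\La^{N+1}_NS_\nu=c_\nu S_\nu$ with a constant $c_\nu$, and
$c_\varnothing=1$. So the link is stochastic. To find $c_\nu$, take
$X=\z_+\cdot(q^N,\dots,q,1)$, for which the only $Y\prec X$ is
$\z_+\cdot(q^{N-1},\dots,q,1)$.
\end{proof}

\section{The $q$-boundary}\label{sect3}

\subsection{Preliminaries}

A \textit{coherent system} is a sequence of probability measures $M_N$ on $\G_N$
with $M_{N+1}\La^{N+1}_N=M_N$. Coherent systems form a convex set, with the
Borel structure generated by the functions $M\mapsto M_K(Y)$. Its extreme points
form the \textit{minimal boundary}.

A sequence $X(N)\in\G_N$ is \textit{regular} if, for each $K$, the measures
$\La^N_K(X(N),\cdot)$ converge to a probability measure. As $\G_K$ is countable,
pointwise convergence here is the same as convergence in total variation. The
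limits therefore form a coherent system. The systems arising in this way make
up the \textit{Martin boundary}.

Say that $x$ \textit{precedes} $x'$ if $|x|>|x'|$ or $x=-x'>0$. We list the
particles of a bounded configuration $X$ in this order as
$x_{(1)},x_{(2)},\dots$, and call $X^{[k]}=\{x_{(1)},\dots,x_{(k)}\}\in\G_k$ its
\textit{$k$-head}. Let $\G_\infty$ be the set of infinite bounded
configurations, with the Borel structure generated by the maps
$X\mapsto X^{[k]}$. A sequence $X(N)\in\G_N$ \textit{stabilizes} if every head
$X(N)^{[k]}$ is eventually constant. The final heads are then those of a unique
$X\in\G_\infty$, and we write $X(N)\to X$. In this case $X(N)$ eventually agrees
with $X$ outside any given segment $[-t,t]$, $t>0$.

We shall use the bound
\begin{equation}\label{geom}
\sum_{y\in\LL,\ |y|\le t}|y|\le\frac{2t}{1-q}.
\end{equation}
It shows that the power sums of $X\in\G_\infty$ converge absolutely and are the
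limits of those of $X(N)$ whenever $X(N)\to X$. Hence
$\ti S_\nu(X):=S_\nu(X)/S_\nu(1,q,q^2,\dots)$ is well defined, and
$\ti S_\nu(X(N))\to\ti S_\nu(X)$.

\subsection{Formulation of results}

Put $\la=(1+q)/2<1$ and $\eps_{k,L}=2^k\la^L/(1-\la)$.

\begin{theorem}\label{thm-boundary}
{\rm(i)} A sequence $X(N)\in\G_N$ is regular if and only if it stabilizes to
some $X\in\G_\infty$. The limit system $\{\La^\infty_K(X,\cdot)\}_{K\ge1}$
depends only on $X$ and determines $X$. Thus the Martin boundary is
$\G_\infty$.

{\rm(ii)} The measure $\La^\infty_K(X,\cdot)$ is carried by the configurations
lying in the smallest closed segment containing $X$. It is the only such
probability measure on $\G_K$ that satisfies \eqref{moments} with $N=\infty$.

{\rm(iii)} For $L\ge k$ we have
$\La^\infty_L\bigl(X,\{Y:Y^{[k]}\ne X^{[k]}\}\bigr)\le\eps_{k,L}$.

{\rm(iv)} The formula $M_K=\int\La^\infty_K(X,\cdot)\,\sigma(dX)$ is a bijection
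between Borel probability measures $\sigma$ on $\G_\infty$ and coherent systems
$\{M_K\}$. The minimal boundary coincides with $\G_\infty$ as a Borel space.

{\rm(v)} If $\sigma$ corresponds to $\{M_N\}$, then there are random
configurations $X(N)$ with laws $M_N$ and $X$ with law $\sigma$ such that
$X(N)\to X$ almost surely.
\end{theorem}

We call $\sigma$ the \textit{boundary measure} of $\{M_N\}$.

\subsection{Two estimates}

In this subsection $X\in\G_{N+1}$ is fixed, $Y$ is random with law
$\La^{N+1}_N(X,\cdot)$, and $1\le k\le N$.

The particles of $X$ to the right of $x_{(N+1)}$ are positive, and those to its
left are negative. To each $x\in X^{[N]}$ attach the interval
$J_x=I(x_i,x_{i+1})$ that adjoins $x$ on the side facing $x_{(N+1)}$. Each of
the $N$ intervals is used once. The point $x$ belongs to $J_x$ and precedes all
its other points. Since $x$ and $qx$ lie in $[x_i,x_{i+1}]$, the length
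$\ell_x=x_{i+1}-x_i$ is at least $(1-q)|x|$. Let $\hat x$ denote the particle of
$Y$ in $J_x$.

\begin{lemma}\label{lemma1}
$\PP\bigl(Y^{[k]}\ne X^{[k]}\bigr)\le2^k\la^N$.
\end{lemma}

\begin{proof}
If $\hat x=x$ for all $x\in X^{[k]}$, then $Y^{[k]}=X^{[k]}$. So it suffices to
show that $\PP(\hat x\ne x)\le2^{j-1}\la^N$ for $x=x_{(j)}$. Let $x>0$; the other
case is its mirror image. If $qx\in X$, then $J_x=\{x\}$ and there is nothing to
prove. Otherwise let $X'$ be $X$ with $x$ moved to $qx$.

If $\hat x\ne x$, then $\hat x\le qx$, so $Y$ interlaces with $X'$ as well. For
such $Y$, formula \eqref{link} gives
$\La^{N+1}_N(X,Y)=\La^{N+1}_N(X',Y)\,V(X')/V(X)$. Since the link is stochastic,
$$
\PP(\hat x\ne x)\le\frac{V(X')}{V(X)}
=\prod_{x'\in X\setminus\{x\}}\frac{q-x'/x}{1-x'/x}.
$$
There are $N$ factors. If $x$ precedes $x'$, then $x'/x\in[-1,q]$ and the factor
lies in $[0,\la]$. For the other $j-1$ particles, $x'/x\le-1$ or $x'/x\ge1/q$,
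and the factor lies in $[0,1+q]=[0,2\la]$.
\end{proof}

Adding these bounds over consecutive levels, we obtain
\begin{equation}\label{heads}
\La^N_L\bigl(X,\{Y:Y^{[k]}\ne X^{[k]}\}\bigr)\le\eps_{k,L},
\qquad N>L\ge k,\quad X\in\G_N.
\end{equation}

\begin{lemma}\label{lemma2}
For $\eta>0$ we have $\PP\bigl(|y_{(k)}|<\eta|x_{(k)}|\bigr)\le C_N\eta$, where
$C_N=2N(1-q)^{-N-1}$.
\end{lemma}

\begin{proof}
Interlacing gives $y_j-y_i\le x_{j+1}-x_i$ for $i<j$, so
$V(Y)\le V(X)/\prod_x\ell_x$. Therefore
$$
\La^{N+1}_N(X,Y)\le\prod_{x\in X^{[N]}}\frac{|\hat x|}{\ell_x}.
$$
By \eqref{telescope}, each factor sums to $1/(1-q)$ over $\hat x\in J_x$. By
\eqref{geom}, its sum over $|\hat x|<\eta|x|$ is at most $2\eta/(1-q)^2$. So,
outside an event of probability at most $C_N\eta$, we have $|\hat x|\ge\eta|x|$
for all $x\in X^{[N]}$. Then $k$ particles of $Y$ have modulus at least
$\eta|x_{(k)}|$.
\end{proof}

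\subsection{Proof of Theorem \ref{thm-boundary}}

\emph{Step} 1. Let $X(N)\to X$, and fix $K$ and $\eps>0$. Choose $L>K$ with
$\eps_{K,L}<\eps$, and then $\eta$ with $(C_K+\dots+C_{L-1})\eta<\eps$. Apply
\eqref{heads} from level $N$ down to level $L$, and Lemma \ref{lemma2} from
there down to level $K$. For large $N$, the measure $\La^N_K(X(N),\cdot)$ gives
mass at least $1-2\eps$ to the finite set of configurations whose particles
satisfy
$$
\eta^{L-K}|x_{(K)}|\le|y|\le|x_{(1)}|.
$$
So these measures are tight. Their supports are uniformly bounded, and thus any
limit point satisfies \eqref{moments} with $N=\infty$. A measure on $\G_K$ with
bounded support is determined by the integrals of the Schur polynomials, by the
Stone--Weierstrass theorem: symmetric polynomials separate the points of
$\{y_1\le\dots\le y_K\}$. Hence the sequence is regular, and its limit depends
only on $X$.

Now take $X(N)=X^{[N]}$. This proves (ii) and shows that
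$\La^\infty_K(X,Y)=\lim_N\La^N_K(X^{[N]},Y)$ is a Borel function of $X$. Passing
to the limit in \eqref{heads} gives (iii), which in turn shows that the limit
system determines $X$.

\smallskip

\emph{Step} 2. Let $X(N)$ be regular. Fix $k$ and choose $L\ge k$ with
$\eps_{k,L}<1/3$. If $N,N'>L$ and $X(N)^{[k]}\ne X(N')^{[k]}$, then by
\eqref{heads} the event $Y^{[k]}=X(N)^{[k]}$ has probability greater than $2/3$
under $\La^N_L(X(N),\cdot)$ and less than $1/3$ under
$\La^{N'}_L(X(N'),\cdot)$. This is impossible for large $N,N'$, because these
measures converge in total variation. So $X(N)$ stabilizes, and (i) is proved.

\smallskip

\emph{Step} 3. Let $\{M_N\}$ be coherent. By Kolmogorov's extension theorem
there is a random sequence $X(1)\prec X(2)\prec\cdots$ such that $X(N)$ has law
$M_N$ and the conditional law of $X(N)$ given $X(N+1)$ is
$\La^{N+1}_N(X(N+1),\cdot)$. By Lemma \ref{lemma1} and the Borel--Cantelli
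lemma, it almost surely stabilizes to some $X\in\G_\infty$. Let $\sigma$ be the
law of $X$. By Step 1 and bounded convergence,
$$
M_K(Y)=\mathbb E\,\La^N_K(X(N),Y)\ \xrightarrow[N\to\infty]{}\
\int\La^\infty_K(X,Y)\,\sigma(dX).
$$

Conversely, every $\sigma$ defines a coherent system, from which it is
recovered by (iii):
\begin{equation}\label{recover}
\sigma\{X:X^{[k]}=A\}=\lim_{L\to\infty}M_L\{Y:Y^{[k]}=A\},\qquad A\in\G_k.
\end{equation}
This proves (v) and the bijection in (iv). The bijection is affine, so extreme
systems correspond to delta measures. The map $X\mapsto\{\La^\infty_K(X,\cdot)\}$
is Borel by Step 1, and its inverse is Borel by \eqref{recover}. \qed

\section{The $q$-zw-measures}\label{sect4}

\subsection{Definition of the measures}

Call a pair $(a,b)$ \textit{admissible} if either $a=\bar b$ is nonreal, or
$a^{-1}$ and $b^{-1}$ lie in the same open interval between neighboring points
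of $\LL$. Then $ab>0$, and $(1-ax)(1-bx)>0$ for all $x\in\LL$. From now on we
assume that $(\al,\be)$ and $(\ga,\de)$ are admissible and that
$$
\ka:=\frac{\al\be}{\ga\de}<q .
$$
These are the admissible nondegenerate parameters of
\cite[Definition 4.2]{GO}. The functions
$$
u_m(x)=\frac{(\al x,\be x)_\infty}{(\ga q^{1-m}x,\de q^{1-m}x)_\infty},
\qquad m=0,1,2,\dots,
$$
are positive on $\LL$, holomorphic near $0$, and satisfy
\begin{equation}\label{pearson}
\frac{u_m(x)}{u_{m+1}(x)}=(1-\ga q^{-m}x)(1-\de q^{-m}x),\qquad
\frac{u_m(x/q)}{u_{m+1}(x)}=(1-\al x/q)(1-\be x/q).
\end{equation}
In particular, $u_m(x/q)/u_m(x)\to\ka q^{2m-2}<q^{2m-1}$ as $|x|\to\infty$. By
the ratio test,
\begin{equation}\label{decay}
\sum_{x\in\LL}|x|^ju_m(x)<\infty,\qquad 1\le j\le2m-1.
\end{equation}
So the following definition makes sense.

\begin{definition}
The \textit{$q$-zw-measure} on $\G_N$ is the probability measure
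$$
\M_N(X)=\frac1{Z_N}\,V(X)^2\prod_{i=1}^N|x_i|\,u_N(x_i),
$$
where $Z_N$ is the normalizing constant.
\end{definition}

\subsection{Coherency}

\begin{theorem}\label{thm-coherency}
The measures $\M_N$ form a coherent system.
\end{theorem}

The proof of this theorem and the computations of Section \ref{sect5} rest on
the following lemma, an elementary form of the backward shift relation.

\begin{lemma}\label{lemma-raise}
Let $P$ be a monic polynomial of degree $k$. Then $\nabla(Pu_m)=Qu_{m+1}$, where
$Q$ is a polynomial of the form
$$
Q(x)=-\ga\de q^{-2m}\bigl(1-\ka q^{2m-k-2}\bigr)x^{k+1}+\text{\rm lower terms}.
$$
In particular, $\deg Q=k+1$ if $k\le2m-1$.
\end{lemma}

\begin{proof}
By \eqref{pearson},
$$
xQ(x)=P(x/q)(1-\al x/q)(1-\be x/q)-P(x)(1-\ga q^{-m}x)(1-\de q^{-m}x),
$$
and the right-hand side vanishes at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coherency}]
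Both $\M_{N+1}\La^{N+1}_N$ and $\M_N$ are probability measures, so it is enough
to show that they are proportional. This amounts to the identity
\begin{equation}\label{DA}
\sum_{X\succ Y}V(X)\prod_{i=1}^{N+1}|x_i|\,u_{N+1}(x_i)
=\const\cdot V(Y)\prod_{i=1}^Nu_N(y_i),\qquad Y\in\G_N.
\end{equation}
Put $f_k=x^{k-1}u_N$ for $k=1,\dots,N$. By Lemma \ref{lemma-raise},
$\nabla f_k/u_{N+1}$ is a polynomial of degree exactly $k$. Hence, up to a
constant factor, the summand in \eqref{DA} is the determinant with $i$th row
$$
|x_i|\,\bigl(u_{N+1}(x_i),\ \nabla f_1(x_i),\ \dots,\ \nabla f_N(x_i)\bigr).
$$
By \eqref{dual} we may sum each row separately, over $x_i\in qI(y_{i-1},y_i)$.
Then add to each row all the rows above it. By \eqref{decay} the sums converge
absolutely and $f_k(\pm\infty)=0$. So, by \eqref{telescope}, the $i$th row
becomes $(*,f_1(y_i),\dots,f_N(y_i))$ for $i\le N$, and the last row becomes
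$\bigl(\sum_{x\in\LL}|x|u_{N+1}(x),0,\dots,0\bigr)$. The determinant is thus a
constant multiple of $\det[f_k(y_i)]=V(Y)\prod_iu_N(y_i)$.
\end{proof}

\begin{definition}
The boundary measure $\M_\infty$ of the system $\{\M_N\}$, provided by Theorem
\ref{thm-boundary}, is the \textit{boundary $q$-zw-measure}.
\end{definition}

\section{Correlation functions of the $q$-zw-measures}\label{sect5}

A measure on configurations is \textit{determinantal with kernel} $\K$ if, for
any distinct $x_1,\dots,x_s\in\LL$, the probability that all these points are
occupied equals $\det[\K(x_i,x_j)]_{i,j=1}^s$.

Let $Tf(x)=f(x/q)$. By the finite $q$-binomial theorem \cite[(II.4)]{GR},
\begin{equation}\label{qbin}
(T)_n=(1-T)(1-qT)\cdots(1-q^{n-1}T)
=\sum_{k=0}^n(-1)^kq^{k(k-1)/2}\frac{(q)_n}{(q)_k(q)_{n-k}}\,T^k.
\end{equation}
We define $(T)_\infty$ by the same series with $(q)_n/(q)_{n-k}$ replaced by
$1$; its convergence on the functions below is checked in the proof. For
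$0\le n\le\infty$ put
$$
A_n=(T)_nu_1,\qquad B_n=(T)_n(xu_1),\qquad
g_n(x)=\sqrt{\frac{|x|}{u_1(x)}\Bigl(\frac q{\ga x},\frac q{\de x}\Bigr)_n}\,.
$$

\begin{theorem}\label{thm-kernel}
For each $n=0,1,\dots,\infty$, the measure $\M_{n+1}$ is determinantal with
kernel
$$
\K_n(x,y)=\frac{g_n(x)g_n(y)}{Z_1\,(q,\ka/q)_n}\cdot
\frac{B_n(x)A_n(y)-A_n(x)B_n(y)}{x-y},
$$
where $Z_1=\sum_{x\in\LL}|x|u_1(x)$ and the value at $x=y$ is given by
L'Hospital's rule.
\end{theorem}

To state the result in the form of \cite{GO}, put $\theta(x)=(x,q/x)_\infty$ and
$\theta(x,y,\dots)=\theta(x)\theta(y)\cdots$. For $r=0,1$ let
$$
\F_r(x)=\sqrt{|x|\frac{(\al x,\be x)_\infty}{\theta(\ga x,\de x)}}\;x^{1-r}\,
\frac{\bigl(\be q^{r-1}/\ga,\ q^r/(\de x)\bigr)_\infty}{(\ka q^{2r-2})_\infty}\;
{}_2\phi_1\!\left(\begin{matrix}\al q^{r-1}/\de,\ q/(\be x)\\
q^r/(\de x)\end{matrix}\,\bigg|\,\frac{\be q^{r-1}}\ga\right),
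$$
continued analytically in the parameters where the series diverges. Formula
\eqref{Fr} below gives this continuation and shows that it is symmetric in
$\al,\be$ and in $\ga,\de$. Let also
$$
\mathfrak h_1=\z_+\,
\frac{\theta(\z_-/\z_+,\ \ga\de\z_-\z_+)}{\theta(\ga\z_-,\de\z_-,\ga\z_+,\de\z_+)}
\cdot\frac{(q,\,q,\,\al/\ga,\,\al/\de,\,\be/\ga,\,\be/\de)_\infty}
{(\ka/q,\,\ka)_\infty}.
$$

\begin{theorem}\label{thm-GO}
If $\al\be\ne q^2\ga\de$, and in particular if $\al\be<q^2\ga\de$, then
$\M_\infty$ is determinantal with kernel
$$
\K_\infty(x,y)=\frac1{\mathfrak h_1}\cdot
\frac{\F_0(x)\F_1(y)-\F_1(x)\F_0(y)}{x-y}.
$$
\end{theorem}

This is the kernel of \cite[Theorem 5.2]{GO}, which is studied further in
Cuenca--Gorin--Olshanski \cite{CGO}. At $\al\be=q^2\ga\de$ the denominator of
$\F_0$ vanishes, while Theorem \ref{thm-kernel} still applies.

We turn to the proofs. Fix a finite $n$ and put
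$$
\langle f,h\rangle=\sum_{x\in\LL}|x|\,u_{n+1}(x)f(x)h(x),\qquad
P=\frac{\nabla^nu_1}{u_{n+1}},\qquad R=\frac{\nabla^n(xu_1)}{u_{n+1}}.
$$

\begin{lemma}\label{lemma-rodrigues}
The functions $P$ and $R$ are polynomials of degrees $n$ and $n+1$, and the top
coefficient of $R$ is $c=(-\ga\de)^nq^{-n(n+1)}(\ka/q)_n$. Both are orthogonal
to all polynomials of degree less than $n$, and
$\langle P,x^n\rangle=(-1)^n(q)_nZ_1$.
\end{lemma}

\begin{proof}
For the first sentence, apply Lemma \ref{lemma-raise} with $m=1,\dots,n$. For
the second, note that $\nabla\bigl(f(x)h(qx)\bigr)=h\nabla f+fDh$. By
\eqref{telescope}, this gives the summation by parts formula
$$
\sum_{x\in\LL}|x|\,h\,\nabla f=-\sum_{x\in\LL}|x|\,f\,Dh,
$$
provided that the sums converge absolutely and $f(x)h(qx)\to0$ at $\pm\infty$.
Let $j\in\{0,1\}$ and $i+j\le n$. Take $f=\nabla^{m-1}(x^ju_1)$ and
$h=D^{n-m}x^i$ for $m=n,\dots,1$. Each time $fh$ is $u_m$ times a polynomial of
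degree at most $2m-1$, so both provisos follow from \eqref{decay}. The result is
$$
\sum_{x\in\LL}|x|\,x^i\,\nabla^n(x^ju_1)
=(-1)^n\sum_{x\in\LL}|x|\,x^ju_1\,D^nx^i .
$$
Finally, $D^nx^i=0$ for $i<n$, and $D^nx^n=(q)_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kernel}]
\emph{Step} 1. Let $n$ be finite. We use the basic fact about orthogonal
polynomial ensembles (see K\"onig \cite{Kon}): if a positive weight $w$ has
finite moments up to order $2n$, then the probability measure on
$(n+1)$-point configurations proportional to $V(X)^2\prod w(x_i)$ is
determinantal. Its kernel is $\sqrt{w(x)w(y)}$ times the reproducing kernel of
the polynomials of degree at most $n$ in $\ell^2(w)$. In our case
$w=|x|u_{n+1}$.

The reproducing kernel is found by the Christoffel--Darboux argument. The
polynomial
$$
H(x,y)=\frac{R(x)P(y)-P(x)R(y)}{x-y}
$$
has degree $n$ in each variable. If $\deg h\le n$, then $(h(x)-h(y))/(x-y)$ has
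degree less than $n$ in $x$. So Lemma \ref{lemma-rodrigues} gives
$$
\langle H(\cdot,y),h\rangle=h(y)\,\langle H(\cdot,y),1\rangle .
$$
For $h=x^n$, the left-hand side is a polynomial in $y$ with top term
$c\langle P,x^n\rangle y^n$. Hence $\langle H(\cdot,y),1\rangle$ is the constant
\begin{equation}\label{norm}
c\,\langle P,x^n\rangle=(\ga\de)^nq^{-n(n+1)}\cdot Z_1\,(q,\ka/q)_n ,
\end{equation}
and the reproducing kernel is $H$ divided by this constant.

Since $\nabla=x^{-1}(T-1)$ and $Tx^{-1}=qx^{-1}T$, we have
\begin{equation}\label{nabla}
\nabla^n=(-x)^{-n}(T)_n .
\end{equation}
Next, by \eqref{pearson},
$$
\frac{|x|}{u_{n+1}(x)}=(\ga\de)^nq^{-n(n+1)}\cdot x^{2n}g_n(x)^2 .
$$
So $\sqrt w\,P$ and $\sqrt w\,R$ are $g_nA_n$ and $g_nB_n$, multiplied by
$(-\sgn x)^n\sqrt{(\ga\de)^nq^{-n(n+1)}}$. The square roots cancel against
\eqref{norm}, and the kernel equals $(\sgn x\,\sgn y)^n\K_n(x,y)$. The signs do
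not change the determinants.

\smallskip

\emph{Step} 2. Let $U$ be a closed disc around a point of $\LL$ that avoids $0$,
$\ga^{-1}q^{\ZZ}$ and $\de^{-1}q^{\ZZ}$. By \eqref{pearson}, $Tu_r/u_r$ is a
rational function bounded on $\bigcup_{k\ge0}q^{-k}U$. So, for $r,j\in\{0,1\}$,
the holomorphic functions $T^k(x^ju_r)$ grow at most geometrically in $k$,
uniformly on $U$. The coefficients in \eqref{qbin} are bounded in modulus by
$q^{k(k-1)/2}/(q)_\infty$. Hence $(T)_n(x^ju_r)\to(T)_\infty(x^ju_r)$ uniformly
on $U$, and the derivatives converge at its center. Thus $\K_n\to\K_\infty$ on
$\LL\times\LL$, including the diagonal. By Theorem \ref{thm-boundary}(v), the
probability that given points are occupied under $\M_{n+1}$ tends to the same
probability under $\M_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GO}]
We only have to change notation, using two classical identities. The first is
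Jackson's transformation \cite[(III.4)]{GR}: for $|z|<1$,
$$
{}_2\phi_1\!\left(\begin{matrix}a,\ b\\ c\end{matrix}\,\bigg|\,z\right)
=\frac{(az)_\infty}{(z)_\infty}\sum_{k=0}^\infty(-1)^kq^{k(k-1)/2}
\frac{(a,c/b)_k}{(q,c,az)_k}(bz)^k .
$$
Take $(a,b,c,z)=\bigl(q/(\be x),\,\al q^{r-1}/\de,\,q^r/(\de x),\,
\be q^{r-1}/\ga\bigr)$. By \eqref{pearson},
$$
\frac{T^ku_r}{u_r}=(\ka q^{2r-2})^k\,
\frac{\bigl(q/(\al x),\,q/(\be x)\bigr)_k}{\bigl(q^r/(\ga x),\,q^r/(\de x)\bigr)_k},
$$
so Jackson's series is $((T)_\infty u_r)/u_r$. Now
$g_\infty^2=|x|\,\theta(\ga x,\de x)/(\al x,\be x)_\infty$ and
$\theta(qx)=-\theta(x)/x$. Therefore
\begin{equation}\label{Fr}
\F_r=\frac{(\ga\de x)^{r-1}}{(\ka q^{2r-2})_\infty}\;g_\infty\cdot(T)_\infty u_r,
\qquad r=0,1.
\end{equation}
By Lemma \ref{lemma-raise}, $\nabla u_0=-\ga\de(1-\ka q^{-2})(x+s)u_1$ with a
constant $s$; here we use $\ka\ne q^2$. Applying $\nabla^n$ and \eqref{nabla},
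we get
$$
(T)_{n+1}u_0=\ga\de x\,(1-\ka q^{-2})(B_n+sA_n).
$$
Letting $n\to\infty$ turns \eqref{Fr} into
$$
\F_1=\frac{g_\infty A_\infty}{(\ka)_\infty},\qquad
\F_0=\frac{g_\infty(B_\infty+sA_\infty)}{(\ka/q)_\infty}.
$$
The term $sA_\infty$ drops out of $\F_0(x)\F_1(y)-\F_1(x)\F_0(y)$. So the claim
follows from Theorem \ref{thm-kernel} once we know that
$\mathfrak h_1=Z_1(q)_\infty/(\ka)_\infty$. This is the second identity, the
bilateral $q$-beta sum, valid for $|\ka|<q$:
$$
\sum_{x\in\LL}|x|\frac{(\al x,\be x)_\infty}{(\ga x,\de x)_\infty}
=\z_+\,\frac{(q,\,\al/\ga,\,\al/\de,\,\be/\ga,\,\be/\de)_\infty}{(\ka/q)_\infty}
\cdot\frac{\theta(\z_-/\z_+,\ \ga\de\z_-\z_+)}
{\theta(\ga\z_-,\de\z_-,\ga\z_+,\de\z_+)} .
$$
It is the ${}_2\psi_2$ summation \cite[Exercise 5.10]{GR}, in the corrected form
given by Groenevelt--Koelink \cite[Lemma 2.1]{GK}. In their notation,
$(a,b,c)=(q\ga/\al,\,q\de/\al,\,q\be/\al)$ and $t_\pm=-\al\z_\pm/q$.
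\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. W. Anderson, \textit{A short proof of Selberg's generalized beta
formula}, Forum Math. 3 (1991), 415--417.

\bibitem{BO} A. Borodin and G. Olshanski, \textit{Harmonic analysis on the
infinite-dimensional unitary group and determinantal point processes}, Ann. of
Math. 161 (2005), 1319--1422.

\bibitem{CGO} C. Cuenca, V. Gorin and G. Olshanski, \textit{The elliptic tail
kernel}, arXiv:1907.11841.

\bibitem{GR} G. Gasper and M. Rahman, \textit{Basic hypergeometric series}, 2nd
ed., Cambridge University Press, 2004.

\bibitem{G} V. Gorin, \textit{The $q$-Gelfand--Tsetlin graph, Gibbs measures and
$q$-Toeplitz matrices}, Adv. Math. 229 (2012), 201--266.

\bibitem{GO} V. Gorin and G. Olshanski, \textit{A quantization of the harmonic
analysis on the infinite-dimensional unitary group}, J. Funct. Anal. 270 (2016),
375--418; arXiv:1504.06832.

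\bibitem{GK} W. Groenevelt and E. Koelink, \textit{The indeterminate moment
problem for the $q$-Meixner polynomials}, J. Approx. Theory 163 (2011);
arXiv:0911.0205.

\bibitem{Kon} W. K\"onig, \textit{Orthogonal polynomial ensembles in probability
theory}, Probab. Surv. 2 (2005), 385--447.

\bibitem{K94} T. H. Koornwinder, \textit{$q$-Special functions, a tutorial},
arXiv:math/9403216.

\bibitem{K14} T. H. Koornwinder, \textit{Additions to the formula lists in
``Hypergeometric orthogonal polynomials and their $q$-analogues'' by Koekoek,
Lesky and Swarttouw}, arXiv:1401.0815.

\bibitem{N} Yu. A. Neretin, \textit{Rayleigh triangles and non-matrix
interpolation of matrix beta integrals}, Sb. Math. 194 (2003), 515--540.

\bibitem{O03} G. Olshanski, \textit{The problem of harmonic analysis on the
infinite-dimensional unitary group}, J. Funct. Anal. 205 (2003), 464--524.

\bibitem{O16} G. Olshanski, \textit{Extended Gelfand--Tsetlin graph, its
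$q$-boundary, and $q$-B-splines}, Funct. Anal. Appl. 50 (2016);
arXiv:1607.04201.

\bibitem{O21a} G. Olshanski, \textit{Macdonald polynomials and extended
Gelfand--Tsetlin graph}, Selecta Math. 27 (2021); arXiv:2007.06261.

\bibitem{O21b} G. Olshanski, \textit{Macdonald-level extension of beta ensembles
and large-$N$ limit transition}, Comm. Math. Phys. 385 (2021);
arXiv:2007.06264.

\end{thebibliography}

\end{document}
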